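\documentclass[journal,twocolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{policy}{Policy}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\allowdisplaybreaks

\title{A Short Proof of the Throughput Bounds for Block i.i.d.\ Energy Harvesting Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a transmitter with a finite battery whose harvested energy is constant over blocks of $T$ slots and i.i.d.\ across blocks. Shaviv and \"{O}zg\"{u}r found a formula that approximates the optimal online throughput of this system within $\frac12\log e\approx0.72$ bits, and an explicit policy that attains the lower end of this range. We give a short, self-contained proof of their theorem, with the same policy and the same constant, for every arrival distribution. The lower bound follows from a one-step recursion for the logarithm of the battery level, and the upper bound from a tangent-line inequality that telescopes along each sample path. The proof needs no Markov decision process, renewal theory, comparison of value functions, or convex program.
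\end{abstract}

\section{Introduction}

A wireless device that lives on harvested energy must decide how much of it to spend without knowing how much will arrive next. Spending quickly leaves nothing for a dry spell, while spending slowly lets a finite battery overflow. The optimal trade-off is rarely available in closed form, which makes simple policies with provable guarantees valuable.

For i.i.d.\ arrivals, Shaviv and \"{O}zg\"{u}r~\cite{SO16}, building on Dong, Farnia and \"{O}zg\"{u}r~\cite{DFO15}, showed that spending a fixed fraction of the stored energy is optimal within $\frac12\log e$ bits. They first proved that Bernoulli arrivals are the least favorable for this policy, and then evaluated the Bernoulli case. The same route has been followed for general utilities~\cite{ABU17}, for the maximin optimal policy~\cite{YC20}, and for other linear policies~\cite{GDYC}. The monograph~\cite{YC25} reviews the i.i.d.\ theory.

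In~\cite{SO17}, Shaviv and \"{O}zg\"{u}r obtained the same gap for block i.i.d.\ arrivals. Their proof, the only one we know of, is long in both directions. It starts by reducing a Markov decision process. For the lower bound, it treats Bernoulli and then ``semi-Bernoulli'' arrivals by the renewal reward theorem, and reaches general arrivals by an induction that compares two families of value functions while maintaining concavity and monotonicity. For the upper bound, it applies Jensen's inequality repeatedly to arrive at a convex program with one variable for each large arrival value, and solves this program through its KKT conditions.

In this paper, we prove the theorem of~\cite{SO17} by comparing each block with a target allocation whose expected rate is exactly the approximating formula. Let $u_i$ be the fraction of the battery that is full in the last slot of block $i$. The policy of~\cite{SO17} spends at least $u_i$ times the target in every slot of the block, and a one-line induction gives $\mathbb{E}[\ln u_i]\geq-1$. This is the lower bound. Conversely, what any policy gains over the target is at most a fixed price times the sum of two terms: the net energy drawn from the battery, which telescopes, and a term of mean zero. This is the upper bound.

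The policy, the formula and the theorem are due to~\cite{SO17}, and so are some of our ingredients. The elementary inequalities $\log(1+ux)\geq\log(1+x)+\log u$ and $(1-q)\ln(1-q)\geq-q$ are used there in the Bernoulli case. Our step~\eqref{eq:chord} is the chord inequality behind the Bernoulli comparison~\cite[Lemma~2]{SO16}, applied to the logarithm instead of a value function. Our price is, up to sign and scale, the multiplier $\nu$ of~\cite[App.~E]{SO17}. Summing one-step inequalities is a standard device in dynamic programming~\cite{Put05} and in Lyapunov analyses of energy harvesting~\cite{HN10}, and explicit approximate relative value functions are used to design policies in~\cite{Wu26}. Our contribution is the pair of sample-path inequalities \eqref{eq:recursion} and \eqref{eq:pathwise}, which replace the machinery described above. No result from these works is assumed.

\section{System Model}
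\label{sec:model}

We use the model of~\cite{SO17}. We write $\log$ for the base-2 logarithm, $\ln$ for the natural one, and $x_j^{(i)}=x_{(i-1)T+j}$ for the value of a sequence in slot $j\in\{1,\ldots,T\}$ of block $i\geq1$.

Fix a block length $T\geq1$ and a battery size $\bar B>0$. Let $E^{(1)},E^{(2)},\ldots$ be i.i.d.\ copies of an arbitrary nonnegative random variable $E$ with $\Pr(E>0)>0$. The energy $E_t$ harvested in slot $t$ equals $E^{(i)}$ throughout block $i$. An \emph{online policy} $\mathbf g$ selects the power $g_t$ as a function of $E_1,\ldots,E_t$. It is \emph{admissible} if $0\leq g_t\leq b_t$ always holds, where the battery level obeys $b_1=\bar B$ and
\begin{equation}
b_t=\min\{b_{t-1}-g_{t-1}+E_t,\ \bar B\},\qquad t\geq2.
\label{eq:battery}
\end{equation}
Power $g$ earns the rate $C(g)=\frac12\log(1+g)$. The throughput of $\mathbf g$ is
\[
\mathscr T(\mathbf g)=\liminf_{n\to\infty}\frac1n\sum_{t=1}^n\mathbb{E}[C(g_t)],
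\]
and $\Theta$ is its supremum over admissible online policies.

\section{Preliminary Discussion}
\label{sec:prelim}

\subsection{Background}

Following~\cite{SO17}, define the \emph{critical energy level} $E_c$ by
\begin{equation}
TE_c-(T-1)\,\mathbb{E}[\min(E,E_c)]=\bar B.
\label{eq:Ec}
\end{equation}
As a function of $x=E_c$, the left side is $x+(T-1)\mathbb{E}[(x-E)^+]$. This is continuous, strictly increasing, zero at $x=0$, and at least $x$. Hence \eqref{eq:Ec} has a unique solution, and $0<E_c\leq\bar B$. Put
\[
a_i=\frac{\min(E^{(i)},E_c)}{E_c},\qquad q=\mathbb{E}[a_i],\qquad m=qE_c.
\]
Then $a_i\in[0,1]$, and \eqref{eq:Ec} reads
\begin{equation}
\bar B=TE_c-(T-1)m=m+T(1-q)E_c.
\label{eq:B}
\end{equation}

\subsection{Preliminary Results}

Let $A_i=\min(E^{(i)},\bar B)$. As long as $g_{t-1}\leq b_{t-1}$, replacing the arrivals $E^{(i)}$ by $A_i$ does not change \eqref{eq:battery}. The two recursions therefore have the same admissible policies, and we use the one with $A_i$.

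Denote the energy left over from block $i$ by $r_i=b_T^{(i)}-g_T^{(i)}$, and set $r_0=\bar B$. For every $i\geq1$,
\begin{equation}
b_1^{(i)}=\min\{r_{i-1}+A_i,\ \bar B\}.
\label{eq:first}
\end{equation}
Let $R_i=\sum_{j=1}^TC(g_j^{(i)})$ be the total rate in block $i$. Admissible rates lie in $[0,C(\bar B)]$, so an incomplete last block is negligible and
\begin{equation}
\mathscr T(\mathbf g)=\liminf_{N\to\infty}\frac1{NT}\sum_{i=1}^N\mathbb{E}[R_i].
\label{eq:blocks}
\end{equation}

Call block $i$ \emph{large} if $T\geq2$ and $E^{(i)}>E_c$, and \emph{small} otherwise. In a large block, $a_i=1$ and $A_i\geq E_c$. In a small block, $A_i=a_iE_c$. (This includes $T=1$, where $E_c=\bar B$.)

\section{Main Result}
\label{sec:main}

\begin{policy}[Shaviv and \"{O}zg\"{u}r~\cite{SO17}]\label{policy}
In the slots $j=1,\ldots,T-1$ of block $i$, use
\[
g_j^{(i)}=\begin{cases}
\frac qT\big(b_1^{(i)}+(T-1)E^{(i)}\big),&E^{(i)}\leq E_c,\\[2pt]
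E^{(i)}-\frac{\bar B-b_1^{(i)}}{T-1},&E_c<E^{(i)}\leq\bar B,\\[2pt]
\bar B,&E^{(i)}>\bar B.
\end{cases}
\]
In the last slot, use $g_T^{(i)}=\frac{q}{q+(1-q)T}\,b_T^{(i)}$.
\end{policy}

The policy is online, since $E^{(i)}$ is seen in the first slot of the block. We prove the following theorem.

\begin{theorem}[{\cite[Thm.~2]{SO17}}]\label{thm:main}
Let $p=\Pr(E>E_c)$ and
\begin{align*}
\bar\Theta&=\tfrac{p(T-1)}{T}\,\mathbb{E}\Big[C\Big(\min\big\{E-\tfrac{\bar B-E}{T-1},\bar B\big\}\Big)\,\Big|\,E>E_c\Big]\\*
&\qquad+\tfrac{p+T(1-p)}{T}\,C\big(\mathbb{E}[\min(E,E_c)]\big),
\end{align*}
where the first term is zero if $T=1$ or $p=0$. Then
\[
\bar\Theta-\tfrac12\log e\leq\Theta\leq\bar\Theta.
\]
Moreover, Policy~\ref{policy} is admissible and its throughput is at least $\bar\Theta-\frac12\log e$.
\end{theorem}

Both bounds use the same \emph{target allocation}. It assigns power $m$ to the last slot of block $i$, and power
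\[
h_i=\begin{cases}
m,&\text{if block $i$ is small},\\[2pt]
\frac{TA_i-\bar B}{T-1},&\text{if block $i$ is large},
\end{cases}
\]
to each of the other slots. The target need not be admissible. By \eqref{eq:B}, in both cases
\begin{equation}
(T-1)(h_i-m)=T(A_i-a_iE_c),\qquad h_i\geq m.
\label{eq:h}
\end{equation}
Its total rate in block $i$ is $\bar R_i=(T-1)C(h_i)+C(m)$. In a large block, $h_i=\min\{E^{(i)}-\frac{\bar B-E^{(i)}}{T-1},\bar B\}$. Since also $p+T(1-p)=1+(T-1)(1-p)$, the definition of $\bar\Theta$ says precisely that
\begin{equation}
\mathbb{E}[\bar R_i]=T\bar\Theta.
\label{eq:target}
\end{equation}

Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} proves the upper bound.

\section{Lower Bound}
\label{sec:lower}

Throughout this section we apply Policy~\ref{policy}, and we write $u_i=b_T^{(i)}/\bar B$ for $i\geq1$ and $u_0=1$. By \eqref{eq:B}, the rule for the last slot is $g_T^{(i)}=mu_i$. Therefore $r_i=T(1-q)E_cu_i$ for $i\geq1$.

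\begin{lemma}\label{lem:step}
Policy~\ref{policy} is admissible. For every $i\geq1$, it satisfies $g_j^{(i)}\geq u_ih_i$ for $j<T$, and
\begin{equation}
u_i\geq a_i+(1-a_i)(1-q)u_{i-1}.
\label{eq:recursion}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the policy is admissible before block $i$. Then $0\leq u_{i-1}\leq1$ and
\begin{equation}
0\leq T(1-q)E_cu_{i-1}\leq r_{i-1}\leq\bar B,
\label{eq:r}
\end{equation}
also for $i=1$. Drop the superscript $(i)$, and let $g$ be the common power in slots $1,\ldots,T-1$. By \eqref{eq:first}, $A_i\leq b_1\leq\bar B$. The increment $A_i-g$ is the same in each of these slots, so
\begin{equation}
b_j=\min\{b_1+(j-1)(A_i-g),\ \bar B\},\quad 1\leq j\leq T.
\label{eq:levels}
\end{equation}

\emph{Large block.} Here $g=A_i-\frac{\bar B-b_1}{T-1}$. This covers $E^{(i)}>\bar B$, when $b_1=A_i=\bar B$. By \eqref{eq:levels}, $u_i=1=a_i$, which gives \eqref{eq:recursion}. Also $g\geq h_i$, because $b_1\geq A_i$.

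\emph{Small block.} Let $y=\frac{b_1+(T-1)A_i}{TE_c}$, so that $g=my$. By \eqref{eq:B},
\[
b_1+(T-1)(A_i-g)=\big(TE_c-(T-1)m\big)y=\bar By.
\]
Hence $u_i=\min\{y,1\}$ and $g\geq mu_i=u_ih_i$. Since $A_i=a_iE_c\leq a_i\bar B$ and $0\leq r_{i-1}\leq\bar B$, both entries of the minimum in \eqref{eq:first} are at least $A_i+(1-a_i)r_{i-1}$. With \eqref{eq:r}, this gives
\[
y\geq a_i+(1-a_i)\frac{r_{i-1}}{TE_c}\geq a_i+(1-a_i)(1-q)u_{i-1}.
\]
The right side is at most $1$, so \eqref{eq:recursion} follows.

\emph{Admissibility.} In both cases $g\geq0$ and $b_T=\bar Bu_i\geq\bar Ba_i\geq A_i$. The sequence \eqref{eq:levels} is monotone, so all of its terms are at least $A_i$. For $j<T$ we get $A_i\leq b_{j+1}\leq b_j-g+A_i$, that is, $g\leq b_j$. Finally, $0\leq g_T=mu_i\leq b_T$.
\end{proof}

\begin{lemma}\label{lem:log}
For every $i\geq0$, we have $\mathbb{E}[\ln u_i]\geq-1$.
\end{lemma}

\begin{proof}
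If $q=1$, then $a_i=1$ and hence $u_i=1$ almost surely. Let $q<1$. By \eqref{eq:recursion}, $(1-q)^i\leq u_i\leq1$, so $\ln u_i$ is integrable. The right side of \eqref{eq:recursion} is a convex combination of $1$ and $(1-q)u_{i-1}$, so concavity of the logarithm gives
\begin{equation}
\ln u_i\geq(1-a_i)\ln\big((1-q)u_{i-1}\big).
\label{eq:chord}
\end{equation}
Now $a_i$ has mean $q$ and is independent of $u_{i-1}$, and $(1-q)\ln(1-q)\geq-q$. Therefore
\[
\mathbb{E}[\ln u_i]\geq-q+(1-q)\,\mathbb{E}[\ln u_{i-1}].
\]
The claim follows by induction from $\ln u_0=0$.
\end{proof}

For $0<u\leq1$ and $x\geq0$ we have $1+ux\geq u(1+x)$, and so $C(ux)\geq C(x)+\frac12\log u$. By Lemma~\ref{lem:step} and $g_T^{(i)}=mu_i$, every slot of block $i$ receives at least $u_i$ times its target. Thus
\[
R_i\geq\bar R_i+\tfrac T2\log u_i.
\]
Taking expectations and using \eqref{eq:target} and Lemma~\ref{lem:log}, we obtain $\mathbb{E}[R_i]\geq T(\bar\Theta-\frac12\log e)$ for every $i$. By \eqref{eq:blocks}, this proves the lower bound in Theorem~\ref{thm:main}.\qed

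\begin{remark}
The same recursion gives a multiplicative guarantee, which is not stated in~\cite{SO17}; for $T=1$, the factor $\frac12$ is in~\cite{SO16}. Taking expectations in \eqref{eq:recursion} gives $\mathbb{E}[u_i]\geq q+(1-q)^2\,\mathbb{E}[u_{i-1}]$, so $\mathbb{E}[u_i]\geq\frac1{2-q}$ by induction. Since $C(ux)\geq uC(x)$, and $u_i=1$ in large blocks,
\[
R_i\geq u_i\bar R_i=\bar R_i-(1-u_i)\,TC(m).
\]
As $C(m)\leq\bar\Theta$, Policy~\ref{policy} achieves at least $\bar\Theta/(2-q)\geq\bar\Theta/2$.
\end{remark}

\section{Upper Bound}
\label{sec:upper}

We price energy at the marginal rate $\lambda=C'(m)>0$.

\begin{lemma}\label{lem:upper}
Under any admissible policy, for every $i\geq1$ and every realization of the arrivals,
\begin{equation}
R_i\leq\bar R_i+\lambda\big(r_{i-1}-r_i+TE_c(a_i-q)\big).
\label{eq:pathwise}
\end{equation}
\end{lemma}

\begin{proof}
Drop the superscript $(i)$. By \eqref{eq:battery} and \eqref{eq:first}, $b_T\leq r_{i-1}+TA_i-\sum_{j<T}g_j$. Hence
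\[
\sum_{j<T}(g_j-h_i)\leq D:=r_{i-1}+TA_i-b_T-(T-1)h_i.
\]
The concave increasing function $C$ lies below its tangent at $h_i$, so
\begin{equation}
\sum_{j<T}\big(C(g_j)-C(h_i)\big)\leq C'(h_i)D\leq\lambda D.
\label{eq:early}
\end{equation}
In a small block, the last step is an equality, because $h_i=m$. In a large block, it holds because $h_i\geq m$ gives $C'(h_i)\leq\lambda$, while
\[
D=r_{i-1}+\bar B-b_T\geq0.
\]
For the last slot, $g_T=b_T-r_i$ and the tangent at $m$ give
\begin{equation}
C(g_T)-C(m)\leq\lambda(b_T-r_i-m).
\label{eq:last}
\end{equation}
Adding \eqref{eq:early} and \eqref{eq:last} cancels $b_T$ and leaves
\[
R_i-\bar R_i\leq\lambda\big(r_{i-1}-r_i+TA_i-(T-1)h_i-m\big).
\]
By \eqref{eq:h}, $TA_i-(T-1)h_i-m=TE_c(a_i-q)$.
\end{proof}

Sum \eqref{eq:pathwise} over $i=1,\ldots,N$ and take expectations. The differences $r_{i-1}-r_i$ add up to $r_0-r_N\leq\bar B$, and each $a_i-q$ has mean zero. With \eqref{eq:target}, we obtain
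\[
\sum_{i=1}^N\mathbb{E}[R_i]\leq NT\bar\Theta+\lambda\bar B.
\]
By \eqref{eq:blocks}, $\mathscr T(\mathbf g)\leq\bar\Theta$ for every admissible $\mathbf g$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
This section never used that the policy is online. Thus $\bar\Theta$ also bounds the throughput of a transmitter that knows all arrivals in advance, and Policy~\ref{policy} is within $\frac12\log e$ of this offline optimum as well.
\end{remark}

\section{Conclusion}

We derived the throughput approximation of Shaviv and \"{O}zg\"{u}r from two inequalities, each concerning a single block. The recursion \eqref{eq:recursion} keeps the expected logarithm of the normalized battery level at or above $-1$, which accounts for the gap $\frac12\log e$. The tangent bound \eqref{eq:pathwise} shows that no policy beats the target allocation in the long run. Independence across blocks is used in only one step of the proof, the expectation of \eqref{eq:chord}. For $T=1$, the argument also proves the additive gap of the fixed fraction policy for i.i.d.\ arrivals.

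\end{document}
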